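\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ii}{\mathbf i}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Uniform limit theorems for freezing Hermite ensembles]
{Uniform limit theorems for freezing Hermite ensembles from the soft edge to the bulk}
\author{Claude}
\date{Autonomous unpublished manuscript}

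\begin{abstract}
The $r$-th largest particle of a $\beta$-Hermite ensemble of size $N$ is known to become
Gaussian if first $\beta\to\infty$ and then $N\to\infty$. We remove both limits. For all
$N$, all $r\le (N+1)/2$, and all $\beta>0$, its law is within total variation distance
$C(\beta\log(1+r))^{-1/2}$ of the normal law from the freezing regime, where $C$ is an
absolute constant. For $\beta$ bounded away from $0$ we also show that each particle of the
associated Bessel process differs from an explicit Gaussian process by $O(1/\beta)$ local
spacings in every $L^p$, $p<\infty$, and that both error bounds are optimal. As
consequences, the joint limit $N,\beta\to\infty$ at the soft edge exists, and the
Airy$_\beta$ line ensemble freezes to the Airy$_\infty$ line ensemble. This answers two
questions of Gorin and Kleptsyn on Dyson Brownian motion.
\end{abstract}

\maketitle

\section{Introduction}

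The Bessel process of type $A_{N-1}$ with multiplicity $k>0$, or Dyson Brownian motion, is
the system $X_{t,k,1}\le\ldots\le X_{t,k,N}$ of repelling particles given by
\begin{equation}\label{sde}
dX_{t,k,i}=dB_{t,i}+k\sum_{j\ne i}\frac{dt}{X_{t,k,i}-X_{t,k,j}},\qquad X_{0,k}=0,
\end{equation}
with a Brownian motion $(B_t)_{t\ge0}$ on $\R^N$. This equation has a unique strong solution
\cite{CL}, and $X_{t,k}/\sqrt{2kt}$ is a $\beta$-Hermite ensemble with $\beta=2k$. Let
$z=(z_1<\ldots<z_N)$ be the vector of zeros of the Hermite polynomial $H_N$ for the weight
$e^{-x^2}$. For fixed $N$ and $k\to\infty$, the vector $X_{t,k}/\sqrt t-\sqrt{2k}\,z$ tends in
distribution to $\mathcal N(0,\Sigma)$, where $\Sigma=(\sigma_{i,j})$ is the inverse of the
symmetric matrix $S$ with
\begin{equation}\label{defS}
\la f,Sf\ra=\sum_jf_j^2+\sum_{l<j}\frac{(f_j-f_l)^2}{(z_j-z_l)^2}\qquad(f\in\R^N);
\end{equation}
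see \cite{DE,V}. The main theorem of Andraus, Hermann, and Voit \cite{AHV} adds a second limit
$N\to\infty$. For fixed $r$ it gives
\begin{equation}\label{ahv}
\lim_{N\to\infty}N^{1/3}\sigma_{N-r+1,N-r+1}=\sigma_{max,r}^2:=
\int_0^\infty\frac{\mathsf{Ai}(y+a_r)^2}{\mathsf{Ai}'(a_r)^2\,y}\,dy,
\end{equation}
where $a_r$ is the $r$-th largest zero of the Airy function. The bound
$\sigma_{max,r}^2=O(r^{-1/3}\log r)$ is also shown there. Gorin and Kleptsyn \cite{GK}
independently found the same iterated limit for several particles and times, and they called
the limit process the Airy$_\infty$ line ensemble. They left open whether $N$ and $\beta$ may
tend to infinity jointly, and whether their process arises for $\beta\to\infty$ from the edge
limit at finite $\beta$; see Remark 1.3 and Section 1.5 of \cite{GK}. For expansions at large
$\beta$ see also \cite{EPS,TLS,CLS}.

Single particles become Gaussian in a second regime, where $\beta$ is fixed and $r\to\infty$.
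This is due to Gustavsson \cite{Gu} for $\beta=2$ and O'Rourke \cite{O} for $\beta=1,4$.
Bourgade, Mody, and Pain \cite{BMP} proved it for all fixed $\beta>0$ and general potentials
when $\log r$ is of order $\log N$. A Berry--Esseen theorem for counting functions of circular
ensembles is given in \cite{FTW}.

We prove one estimate which contains both regimes for a single particle of the Hermite
ensemble, and everything between them. Put
$$r_i:=\min(i,N+1-i),\qquad \delta_i:=N^{-1/6}r_i^{-1/3}.$$
Thus $r_i$ is the rank counted from the nearest edge, and $\delta_i$ is the order of the
spacing of the zeros near $z_i$. We write $d_{TV}$ for the total variation distance of laws.

\begin{theorem}\label{main-tv}
There is an absolute constant $C$ such that for all $N\ge1$, $1\le i\le N$, $k>0$, and $t>0$,
\begin{equation}\label{tv}
d_{TV}\Bigl(\frac{X_{t,k,i}}{\sqrt t}-\sqrt{2k}\,z_i,\ \mathcal N(0,\sigma_{i,i})\Bigr)
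\le\frac{C}{\sqrt{k\log(1+r_i)}}.
\end{equation}
Moreover, $\sigma_{i,i}=(\log r_i+O(1))/(2N+1-z_i^2)$ uniformly in $N$ and $i$.
\end{theorem}

The approximation holds for all particles and times on one probability space. The
linearization of \eqref{sde} around $\sqrt{2kt}\,z$ is solved by the centered Gaussian process
$$Z_t:=\int_0^t(s/t)^{(S-I)/2}\,dB_s ,$$
which does not depend on $k$ and has the law $\mathcal N(0,t\Sigma)$ at time $t$.

\begin{theorem}\label{main-strong}
For $k_0>0$ and $1\le p<\infty$ there is a constant $C=C(k_0,p)$ such that for all $N\ge1$,
$1\le i\le N$, $k\ge k_0$, and $t>0$,
$$\bigl\|X_{t,k,i}-\sqrt{2kt}\,z_i-Z_{t,i}\bigr\|_p\le C\,\delta_i\sqrt{t/k}.$$
\end{theorem}

Both bounds are attained on every scale of ranks. In particular, by the case $n=1$ of the next
result, they are attained by the largest particle for all $N\ge2$.

\begin{theorem}\label{main-lower}
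For $k_0>0$ there is a constant $c>0$ with the following property. If $k\ge k_0$, $t>0$, and
$1\le n\le N/2$, then for at least $cn$ of the indices $i>N-n$ we have
$$\E X_{t,k,i}-\sqrt{2kt}\,z_i\ge c\,\delta_i\sqrt{t/k},$$
and the two laws in \eqref{tv} have Kolmogorov distance at least $c/\sqrt{k\log(1+r_i)}$.
\end{theorem}

In Theorem \ref{main-edge} we deduce positive answers to both questions of \cite{GK} for the
process \eqref{sde}, with convergence of paths. We also obtain the sharp asymptotics
$\sigma^2_{max,r}=(\log r+O(1))/(2|a_r|)$ and versions of Theorems \ref{main-tv} and
\ref{main-strong} for the Airy$_\beta$ line ensemble. These concern single curves; for Gaussian
limits of averages of the height function see Gorin and Zhang \cite{GZ}.

Several of our tools have been used in this area before. The quadratic approximation of the
energy is a well-known heuristic, see \cite{T1}, and comparing processes with the same noise
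through a discrete heat equation is the idea of \cite{BEYY}. Convexity is central in
\cite{BEY,Bo}. Log-concavity of gaps is studied by Johnston \cite{J}, who also reports an
anonymous result that the limiting gap density remains log-concave after division by $s^\beta$;
Lemma \ref{gamma} is of this kind. Section 6 adapts the second moment bound for the loop equation
from \cite{BMP}, and Stein's method was applied to $\beta$-ensembles in \cite{LLW}. The main
difficulty is to lose no logarithm at a fixed index; for gaps of the GUE this problem is treated
by Tao \cite{T2}. We handle it with a closed formula for $e^{-tS}$, a deterministic local law
for the \emph{expected} positions, and a local equipartition identity.

The plan of the paper is the following. In Section 2 we compute and estimate $e^{-tS}$ by means
of the dual Hermite polynomials of \cite{AHV,GK}. Section 3 contains the deterministic local
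law, and in Section 4 we estimate the nonlinear part of the drift. The three theorems are proved
for $k\ge k_0$ in Section 5, and Theorem \ref{main-tv} is completed for small $k$ in Section 6.
Section 7 treats the soft edge.

\section{The frozen ensemble and its heat kernel}

The case $N=1$ is trivial, so let $N\ge2$. We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$
for $a\lesssim b\lesssim a$. Constants are absolute unless stated otherwise. For $f\in\R^N$ let
$|f|_q$ be the $\ell^q$-norm and $f_{jl}:=f_j-f_l$; two indices separated by a comma never
denote a difference. With $\Delta_m:=z_{m+1}-z_m$ we define discrete derivatives $f^{(0)}=f$,
$f^{(1)}=f'$, $f^{(2)}=f''$ by
$$f'_m:=\frac{f_{m+1}-f_m}{\Delta_m}\quad(1\le m<N),\qquad
f''_m:=\frac{f'_m-f'_{m-1}}{\delta_m}\quad(1<m<N).$$
The unit vectors are $e_1,\ldots,e_N$. Let $\omega(y):=\sqrt{2N+1-y^2}$, let $\mu$ be the
semicircle measure of mass $N$ with density $\pi^{-1}\sqrt{(2N-y^2)_+}$, and let
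$F(y):=\mu(]-\infty,y])$. We often use $\sqrt N\,\delta_j^3=1/r_j$. The zeros satisfy the
equations of Stieltjes, $z_j=\sum_{l\ne j}1/z_{jl}$, and the following classical estimates.

\begin{lemma}\label{zeros}
We have $\sqrt{2N+1}-|z_j|\asymp r_j\delta_j$, $\omega(z_j)\asymp1/\delta_j$,
$\Delta_j\asymp\delta_j$, and $F(z_j)=j+O(1)$. With $\Delta_0^{-1}=\Delta_N^{-1}:=0$, also
$|\Delta_{j-1}^{-1}-\Delta_j^{-1}|\lesssim N^{1/6}r_j^{-2/3}$.
\end{lemma}

\begin{proof}
By \cite[Section 6.32]{S}, $\sqrt{2N+1}-z_N\asymp N^{-1/6}$. The function
$h(y)=H_N(y)e^{-y^2/2}$ solves $h''+\omega^2h=0$. By Sturm comparison, $\pi/\Delta_j$ is a value
of $\omega$ on $[z_j,z_{j+1}]$. Hence $\Delta_j\lesssim N^{-1/6}$, so $\omega$ varies by a
bounded factor on this interval and its integral there is of order $1$. Summation gives
$\int_{|z_j|}^{\sqrt{2N+1}}\omega\asymp r_j$, and thus the first three claims. The last claim
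follows from $|\omega'|\lesssim\sqrt N/\omega$. Finally, as a function of $\int\omega$,
$\tilde h:=\omega^{1/2}h$ solves
$\tilde h''+(1+\frac12\omega^{-4}+\frac54y^2\omega^{-6})\tilde h=0$. Sturm comparison now gives
$\int_{z_j}^{z_{j+1}}\omega=\pi+O(r_j^{-2})$. Since $\pi^{-1}\omega(y)dy-\mu$ is a positive
measure of mass $1/2$, we get $F(z_j)=j+O(1)$.
\end{proof}

By summing the gaps we obtain, for $n=|j-l|\ge1$,
\begin{equation}\label{dist}
|z_{jl}|\asymp N^{-1/6}\,n\,(r_j+n)^{-1/3}\gtrsim\delta_j\,n^{2/3}.
\end{equation}
For given $m,n$, at most $\min(n,r_m)$ pairs $l\le m<j$ have $j-l=n$. Hence \eqref{dist} and
Jensen's inequality show that, for $q\ge1$,
\begin{equation}\label{weights}
\sum_{l\le m<j,\ j-l=n}\frac{\Delta_m}{z_{jl}}\lesssim1,\qquad
\sum_{j-l=n}\Bigl|\frac{f_{jl}}{z_{jl}}\Bigr|^q\lesssim|f'|_q^q .
\end{equation}

We use the following diagonalization from \cite{AV} and \cite[Sections 2 and 4]{AHV}. The matrix
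$S$ has orthonormal eigenvectors $Q_0,\ldots,Q_{N-1}$ with $SQ_n=(n+1)Q_n$. They are the values
of the dual Hermite polynomials at the zeros: with $\mathbf 1=(1,\ldots,1)^T$,
$\mathsf Z:=\operatorname{diag}(z)$, $c_n:=\sqrt{(N-n)/2}$, and $Q_{-1}=Q_N=0$,
$$Q_0=N^{-1/2}\mathbf 1,\qquad \mathsf ZQ_n=c_{n+1}Q_{n+1}+c_nQ_{n-1}.$$
For the rest of this section we fix $i$ and write
$$p_t:=e^{-tS}e_i,\qquad g:=\Sigma e_i=\int_0^\infty p_t\,dt,\qquad
\delta:=\delta_i,\qquad r:=r_i,\qquad T:=1+t/\delta^2 .$$

\begin{proposition}\label{kernel}
Let $D_t(x,y):=(y-x\cosh t)^2+\omega(x)^2\sinh^2t$. Then
\begin{equation}\label{ode}
2\sinh^2t\;\partial_tp_t(j)+\bigl(\sinh t\cosh t+D_t(z_i,z_j)\bigr)p_t(j)=\sinh t.
\end{equation}
Consequently,
\begin{equation}\label{formula}
p_t(j)=\frac12\int_0^t\frac{e^{-\Phi_{s,t}(z_j)}}{\sqrt{\sinh s\,\sinh t}}\,ds,\qquad
\Phi_{s,t}(y):=\int_s^t\frac{D_v(z_i,y)}{2\sinh^2v}\,dv .
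\end{equation}
\end{proposition}

\begin{proof}
Define $A$ by $AQ_n=c_nQ_{n-1}$, and put $P=e^{-tS}$. Then $\mathsf Z=A+A^T$, $PA=e^tAP$, and
$PA^T=e^{-t}A^TP$. Therefore
$$\mathsf Z^2P-2\cosh t\;\mathsf ZP\mathsf Z+P\mathsf Z^2
=\bigl((1-e^{-2t})AA^T+(1-e^{2t})A^TA\bigr)P .$$
Here $2AA^T=NI-S$ and $2A^TA=(N+1)I-S-\mathbf 1\mathbf 1^T$. As $SP=-\partial_tP$ and
$\mathbf 1^TP=e^{-t}\mathbf 1^T$, the $(j,i)$-entry of this identity is \eqref{ode}. Variation
of constants for $\sqrt{\sinh t}\;p_t(j)$, which vanishes at $t=0$, gives \eqref{formula}.
\end{proof}

\begin{lemma}\label{kernelbound}
Let $\rho_j:=1+|z_{ji}|/\delta$. For $t>0$ and $n=0,1,2$,
$$|p_t^{(n)}(j)|\lesssim\delta^{-n}\,T\,\bigl(T+T^2/r+\rho_j\bigr)^{-2-n}.$$
\end{lemma}

\begin{proof}
For $x=\sqrt{2N+1}\cos\vartheta$ and $y=\sqrt{2N+1}\cos\varphi$,
$$D_t(x,y)=(2N+1)\bigl(\cosh t-\cos(\vartheta-\varphi)\bigr)
\bigl(\cosh t-\cos(\vartheta+\varphi)\bigr).$$
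Thus $D_t$ is symmetric in $x,y$ and increasing in $t$, and
\begin{equation}\label{Dlower}
D_t(x,y)^{1/2}\gtrsim|x-y|+t\,\omega(x)+t\,\omega(y)+\sqrt N\,t^2 .
\end{equation}
Also, with $t':=\max(t/2,t-1)$, we have $D_v\asymp D_t$ and $\sinh v\asymp\sinh t$ for
$v\in[t',t]$. We split the integral in \eqref{formula} at $t'$.

The function $\Phi=\Phi_{s,t}$ is a nonnegative quadratic polynomial on $\R$. Hence
$|\partial_y^ne^{-\Phi}|\lesssim(\partial_y^2\Phi)^{n/2}e^{-\Phi/2}$. For $s\in[t',t]$ and
$y\in[z_1,z_N]$ we have $\partial_y^2\Phi\asymp(t-s)/\sinh^2t$ and
$\Phi\asymp(t-s)D_t/\sinh^2t$. So the $n$-th derivative in $y$ of the integral over $[t',t]$ is
\begin{equation}\label{firstpart}
O\bigl(\sinh t\cdot D_t(z_i,y)^{-1-n/2}\bigr).
\end{equation}

Let $t\le1$ and $\lambda:=\delta+D_t(z_i,z_j)^{1/2}$. By \eqref{Dlower},
$\lambda\gtrsim\delta(T+T^2/r+\rho_j)$ and $\lambda\gtrsim t/\delta_j$. If $T\le2$ and
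$|i-j|\le1$, the claim follows from $|p_t|_\infty\le1$. Otherwise
$D_t(z_i,y)^{1/2}\gtrsim\delta+\delta_j$ on the gaps adjacent to $z_j$. Being $1$-Lipschitz in
$y$, this function is then of order $\lambda$ on these gaps. By \eqref{firstpart} and the mean
value theorem, the integral over $[t',t]$ contributes $O(t\lambda^{-2-n})$ to $p_t^{(n)}(j)$.
The integral over $[0,t']$ is $O(e^{-c\lambda^2/t})$ at $z_j$ and its neighbours, so it
contributes at most a constant times
$$\delta_j^{-n}e^{-c\lambda^2/t}\lesssim\lambda^{-n}(\lambda^2/t)^ne^{-c\lambda^2/t}
\lesssim t\lambda^{-2-n}.$$
As $t\le\delta^2T$, the claim follows.

For $t\ge1$ we have $D_t\asymp Ne^{2t}$. The two parts contribute $O(e^{-t}N^{-1-n/2})$ and
$O(e^{-t/2}N^{n/2}e^{-cN})$, whereas the asserted bound is at least $c(\sqrt Nt^2)^{-2-n}$.
\end{proof}

\begin{corollary}\label{green}
With $h_j:=1+|j-i|$ the following holds.
\begin{enumerate}
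\item[(a)] $p_t(i)\lesssim T^{-1}$, $\ |p_t'|_1\lesssim\delta^{-1}T^{-1}$, and
$\ |p_t'|_2\lesssim\delta^{-1}T^{-3/2}$.
\item[(b)] $|g'_j|\lesssim\delta/h_j$, $\ |g''_j|\lesssim h_j^{-2}$, and
$\ |\sum_mg'_m|\lesssim\delta$.
\item[(c)] $\sigma_{i,i}=(\log r+O(1))/\omega(z_i)^2$ and
$\sigma_{i,i}\asymp\delta^2\log(1+r)\lesssim N^{-1/3}$.
\item[(d)] $\la e_j-e_l,\Sigma(e_j-e_l)\ra\lesssim z_{jl}^2\,|j-l|^{-4/3}$ for $j\ne l$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{dist}, $h_j\asymp\rho_j+\rho_j^{3/2}r^{-1/2}$.

(a) For $a:=T+T^2/r$, dyadic summation gives
$\sum_j(a+\rho_j)^{-2}\lesssim a^{-1}+(ar)^{-1/2}\le2/T$. Lemma \ref{kernelbound} now yields the
first two bounds and $|p_t'|_\infty\lesssim\delta^{-1}T^{-2}$. These imply the third.

(b) Integration of Lemma \ref{kernelbound} with $dt=\delta^2dT$ gives
$|g_j|\lesssim\delta^2\log(1+r/\rho_j)$ and, for $n=1,2$,
$$|g_j^{(n)}|\lesssim\delta^{2-n}\rho_j^{-n}\min(1,r/\rho_j)
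\asymp(\delta\rho_j)^{2-n}h_j^{-2}.$$
This proves the first two bounds. By summation by parts and Lemma \ref{zeros},
$$\Bigl|\sum_mg'_m\Bigr|=\Bigl|\sum_jg_j(\Delta_{j-1}^{-1}-\Delta_j^{-1})\Bigr|
\lesssim\delta^2N^{1/6}\sum_jr_j^{-2/3}\log(1+r/\rho_j).$$
In the last sum the terms with $h_j\le r/2$ give $O(r^{1/3})$. For $h\ge r/2$, those with
$h<h_j\le2h$ give $O(h^{1/3}(r/h)^{2/3})$. So the sum is $O(r^{1/3})$, as required.

(c) The spectral decomposition shows that $t|\partial_tp_t(i)|\lesssim p_{t/2}(i)\lesssim1/T$.
Moreover, $D_t(x,x)=\sinh^2t\,(\omega(x)^2+x^2\tanh^2(t/2))$ and $r\delta^2\le1$. Thus
\eqref{ode} gives
$$p_t(i)=\frac{1+O(1/T+T^2/r^2)}{\omega(z_i)^2\,t}\qquad(\delta^2\le t\le r\delta^2).$$
By Lemma \ref{kernelbound}, the other $t$ contribute $O(\delta^2)$ to
$\sigma_{i,i}=\int_0^\infty p_t(i)\,dt$. For bounded $r$ we add that
$\sigma_{i,i}\ge1/\la e_i,Se_i\ra\gtrsim\delta^2$ by \eqref{dist}.

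(d) Let $n=|j-l|$. For $n\ge r_j/2$ the bound is of order $N^{-1/3}$, and (c) applies. For
$n<r_j/2$ all gaps between $z_l$ and $z_j$ are of order $\delta_j$. Let $I\subset I'$ be index
intervals between $l$ and $j$ with $|I'|\le2|I|$. By \eqref{defS} and the Cauchy--Schwarz
inequality, the averages of any $f$ over $I$ and $I'$ differ by $O(\delta_j\la f,Sf\ra^{1/2})$.
Chaining gives $|f_{jl}|\lesssim\delta_j\log(1+n)\la f,Sf\ra^{1/2}$. Now take
$f=\Sigma(e_j-e_l)$ and use $\delta_j\log(1+n)\lesssim|z_{jl}|n^{-2/3}$.
\end{proof}

\section{A local law for perturbed Stieltjes equations}

This section is deterministic. For $y_1<\ldots<y_N$ and $\zeta=E+\ii\eta$ with $\eta>0$ let
$b=b(\zeta):=\sqrt{\zeta^2-2N}$ with $\im b>0$, and put
$$s:=\sum_j\frac1{\zeta-y_j},\qquad s_0:=\int\frac{d\mu(y)}{\zeta-y}=\zeta-b,\qquad
\tilde s:=s-s_0,$$
$$P:=s^2-2\zeta s+2N=\tilde s\,(\tilde s-2b).$$
The second factor of $P$ equals $s-\zeta-b$, so its modulus is at least $|\im s|+\im b$. The
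factor of larger modulus has modulus at least $|b|$. Hence
\begin{equation}\label{stab}
|\tilde s|\le|P|/\im b,\qquad|\im s|\le|\im s_0|+\min\bigl(|P|^{1/2},|P|/|b|\bigr).
\end{equation}
Let $\kappa:=\bigl||E|-\sqrt{2N}\bigr|$ and $\nu:=\eta N^{1/4}(\kappa+\eta)^{1/2}$. The explicit
forms of $\mu$ and $b$ give
\begin{equation}\label{semi}
\begin{gathered}
\eta|\im s_0|\lesssim\nu\lesssim\eta|b|,\qquad
\im b\ge|b|/\sqrt2\quad\text{for }|E|\le\sqrt{2N},\\
|\im s_0|\lesssim\eta N^{1/4}\kappa^{-1/2}\quad\text{for }|E|>\sqrt{2N}.
\end{gathered}
\end{equation}
Further, let $\cD(E):=\#\{j:y_j>E\}-\mu(]E,\infty[)$, and let
$\ell(\zeta):=\sum_j\log(\zeta-y_j)-\int\log(\zeta-y)\,d\mu(y)$ be the primitive of $\tilde s$
which vanishes at infinity. With $a=(y-E)/\eta$,
$$\pi\mathbf 1_{\{y>E\}}-\arg(\zeta-y)=\frac{a+O(1)}{1+a^2},\qquad
\frac{\eta}{\zeta-y}=-\frac{a+\ii}{1+a^2}.$$
Integration yields the following form of Pleijel's formula:
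\begin{equation}\label{pleijel}
|\pi\cD(E)-\im\ell(\zeta)|\lesssim\eta|\tilde s(\zeta)|+\eta|\im s_0(\zeta)|.
\end{equation}

Given $\theta\ge1$, the letter $K$ denotes quantities of the form $C\theta^C$ with absolute
constants $C$ that may change from line to line.

\begin{proposition}\label{locallaw}
Assume that
\begin{equation}\label{perturbed}
y_j=\sum_{l\ne j}\frac{1+\epsilon_{j,l}}{y_{jl}}\quad(1\le j\le N),\qquad
0\le\epsilon_{j,l}=\epsilon_{l,j}\le\frac{\theta}{|j-l|}.
\end{equation}
Then, for all $j\ne l$,
$$|y_j-z_j|\le KN^{-1/6},\qquad\Bigl|\frac{y_{jl}}{z_{jl}}-1\Bigr|\le K|j-l|^{-2/3},\qquad
\frac{z_{jl}}{y_{jl}}\le K.$$
\end{proposition}

\begin{proof}
\emph{Step 1: The Stieltjes transform.} We divide \eqref{perturbed} by $\zeta-y_j$, sum, and
symmetrize. This gives
$$P=\sum_j\frac1{(\zeta-y_j)^2}-\sum_{j\ne l}\frac{\epsilon_{j,l}}{(\zeta-y_j)(\zeta-y_l)}.$$
Let $w_j:=\eta/|\zeta-y_j|\le1$ and $M=M(\zeta):=\eta|\im s|=|w|_2^2$. As
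$(1/n)_{n\ge1}\in\ell^{6/5}$, Young's inequality shows that
\begin{equation}\label{young}
\eta^2|P|\lesssim\theta\,|w|_{12/7}^2 .
\end{equation}
Fix $E$ and put $L:=1+\sup_{\eta>0}M/(1+\nu)\le N+1$. For $\lambda\ge1$,
$$\#\{j:w_j\ge1/\lambda\}\le2M(E+\ii\lambda\eta)\le2L\lambda^{3/2}(1+\nu).$$
Hence $|w|_q^q\lesssim L(1+\nu)$ for $q=11/7$ and $q=12/7$, which both exceed $3/2$. By
\eqref{stab}, \eqref{semi}, and \eqref{young}, $M\lesssim\nu+\theta^{1/2}(L(1+\nu))^{7/12}$.
Thus $L\lesssim\theta^{1/2}L^{7/12}$, that is, $L\le K$. We conclude that $M\le K(1+\nu)$
everywhere and, by \eqref{stab}, that
\begin{equation}\label{ll}
\eta|\tilde s|\le K\nu^{1/6}\qquad\text{for }|E|\le\sqrt{2N}\text{ and }\nu\gtrsim1.
\end{equation}

\emph{Step 2: The extreme points.} Suppose that $|y_j|>\sqrt{2N}$, and take
$\zeta=y_j+\ii N^{-1/6}$. Then $M\ge1$ and $\nu=(1+\kappa N^{1/6})^{1/2}$. By H\"older's
inequality, $|w|_{12/7}^2\le M^{7/18}(\sum_lw_l^{11/7})^{7/9}\le KM\nu^{7/9}$. So \eqref{stab},
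\eqref{semi}, and \eqref{young} give
$$M\le C(\kappa N^{1/6})^{-1/2}+KM\nu^{-2/9}.$$
This forces $\kappa\le KN^{-1/6}$. Together with $M\le K(1+\nu)$ it follows that $|\cD(E)|\le K$
for $|E|\ge\sqrt{2N}$.

\emph{Step 3: The counting function.} Let $-\sqrt{2N}\le E_1<E_2\le\sqrt{2N}$. Choose
$\zeta_m=E_m+\ii\eta_m$ with $\nu(\zeta_m)=1$ for $m=1,2$. We join $\zeta_1$ and $\zeta_2$ by two
vertical segments and a horizontal one at height $\max(E_2-E_1,\eta_1,\eta_2)$. On the
horizontal segment $\nu\asymp1+\mu([E_1,E_2])$, and on the vertical ones
$d\eta/\eta\le d\nu/\nu$. We integrate \eqref{ll} along this path and use \eqref{pleijel} at its
ends. The result is
$$|\cD(E_1)-\cD(E_2)|\le K\bigl(1+\mu([E_1,E_2])\bigr)^{1/6}.$$
By Step 2 this holds for all $-\infty\le E_1<E_2\le\infty$. Let
$\alpha_j:=\cD(y_j)=F(y_j)-j$. Then $|\alpha_{jl}|\le K(|j-l|+|\alpha_{jl}|)^{1/6}$ and
$|\alpha_j|\le K(r_j+|\alpha_j|)^{1/6}$. Therefore
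\begin{equation}\label{alpha}
|\alpha_{jl}|\le K|j-l|^{1/6},\qquad|\alpha_j|\le Kr_j^{1/6}.
\end{equation}

\emph{Step 4: The first two claims.} Let $\gamma:[0,N]\to[-\sqrt{2N},\sqrt{2N}]$ be the inverse
of $F$. With $\hat a:=\min(a,N-a)$ we have $\gamma'(a)\asymp N^{-1/6}\hat a^{-1/3}$ and
$|\gamma''(a)|\lesssim N^{-1/6}\hat a^{-4/3}$. Choose $8\le K_0\le K$ such that
$|\alpha_j|\le r_j/8$ whenever $r_j\ge K_0/2$. If $r_j\le K_0$, then $y_j$ and $\gamma(j)$ are
within $KN^{-1/6}$ of the same edge. If $r_j>K_0$, then $y_j=\gamma(j+\alpha_j)$, and
\eqref{alpha} gives $|y_j-\gamma(j)|\le K\delta_jr_j^{1/6}\le KN^{-1/6}$. If moreover
$n:=|j-l|\le r_j/4$, then
$$|y_{jl}-\gamma(j)+\gamma(l)|\lesssim\delta_j\bigl(n|\alpha_j|/r_j+|\alpha_{jl}|\bigr)
\le K\delta_jn^{1/6}\le K|z_{jl}|n^{-2/3}.$$
The same bounds hold for $z$ in place of $y$, since $z$ solves \eqref{perturbed} with
$\epsilon=0$. This proves the first claim, and the second one for $r_j>K_0$ and $n\le r_j/4$. In
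all other cases $N^{-1/6}\le K|z_{jl}|n^{-2/3}$ by \eqref{dist}, so the second claim follows
from the first.

\emph{Step 5: The third claim.} Choose an integer $2\le n_0\le K$ with $y_{jl}/z_{jl}\ge1/2$ for
$|j-l|\ge n_0$. For $0\le m\le N$ put
$$\Gamma_m:=\sum_{l\le m<j,\ j-l<n_0}\frac{1+\epsilon_{j,l}}{y_{jl}}.$$
Then $\Gamma_N=0$, and $1\le(y_{m+1}-y_m)\Gamma_m\le K$ for $1\le m<N$. By the equations for $y$
and $z$,
$$\Gamma_{j-1}-\Gamma_j=y_j-z_j+\sum_{0<|l-j|<n_0}\frac1{z_{jl}}
-\sum_{|l-j|\ge n_0}\Bigl(\frac{1+\epsilon_{j,l}}{y_{jl}}-\frac1{z_{jl}}\Bigr).$$
The first two claims and \eqref{dist} bound the modulus of this by $K/\delta_j$. Given $m<N$,
there is $m'\in[m,m+n_0[$ with $\Gamma_{m'}\le K/\delta_m$: take $m'=N$ if $m+n_0>N$, and
otherwise the index of the largest gap between $y_m$ and $y_{m+n_0}$. Hence
$\Gamma_m\le K/\delta_m$, and so $y_{m+1}-y_m\ge\Delta_m/K$.
\end{proof}

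\section{Estimates for the nonlinear part of the drift}

Let $\beta=2k$ and $\theta:=\max(1,1/\beta)$. The vector $x:=X_{1,k}/\sqrt\beta$ has a density
proportional to $e^{-\beta\cH}$ on $\{x_1<\ldots<x_N\}$, where
$$\cH(x):=\frac12|x|_2^2-\sum_{l<j}\log x_{jl}.$$
We put $u:=x-z$, $\bar u:=\E u$, $v_{j,l}:=x_{jl}/z_{jl}$, $\psi(v):=v+1/v-2$, and
$Y:=\nabla\cH(x)$. By the equations of Stieltjes,
\begin{equation}\label{Y}
Y_j=u_j+\sum_{l\ne j}\frac{1-1/v_{j,l}}{z_{jl}}=(Su)_j-R_j,\qquad
R_j:=\sum_{l\ne j}\frac{\psi(v_{j,l})}{z_{jl}}.
\end{equation}
For every $\beta>0$ the density vanishes on the boundary and has an integrable gradient with
Gaussian decay. So for $C^1$ vector fields $V$ on $\R^N$ which, with their first derivatives,
grow at most polynomially,
\begin{equation}\label{ibp}
\E\la V,Y\ra=\beta^{-1}\,\E\dv V .
\end{equation}
In particular $\E Y=0$, that is, $S\bar u=\E R$.

\begin{lemma}\label{gamma}
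For all $\beta>0$, the vector $y=\E x$ satisfies \eqref{perturbed}. Moreover,
$\|v_{j,l}\|_p\le C_pK$ for $1\le p<\infty$, and $\|1/v_{j,l}\|_{1+\beta/2}\le K$.
\end{lemma}

\begin{proof}
Let $n=j-l>0$. For $l<m<j$ the function
$$\log x_{jl}-\log x_{jm}-\log x_{ml}=\log(1/x_{jm}+1/x_{ml})$$
is convex. Hence $\cH+n\log x_{jl}$ is convex. By Pr\'ekopa's theorem, the density of $x_{jl}$
is $t^{\beta n}$ times a log-concave function of $t>0$. Let $G$ be a gamma variable with shape
$\beta n+1$ and mean $1$. The ratio of the densities of $x_{jl}/y_{jl}$ and $G$ is log-concave,
so their difference has the sign pattern $-,+,-$. Since the means agree,
$\E\phi(x_{jl}/y_{jl})\le\E\phi(G)$ for all convex $\phi$. In particular,
$$1\le y_{jl}\,\E(1/x_{jl})\le1+1/(\beta n),$$
and $\E Y=0$ takes the form \eqref{perturbed}. Also $\|G\|_p\le C_p$, and
$\|1/G\|_q\le(\beta n+1)/(\beta n+1-q)$ for $1\le q<\beta n+1$. The moment bounds follow,
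because $1/K\le y_{jl}/z_{jl}\le K$ by Proposition \ref{locallaw}.
\end{proof}

The Brascamp--Lieb inequality \cite{BL} states that
$\operatorname{Var}U\le\beta^{-1}\E\la\nabla U,(\nabla^2\cH)^{-1}\nabla U\ra$ for locally
Lipschitz $U$. If $U$ has median $0$ and $p\ge2$, we may apply it to
$|U|^{p/2}\operatorname{sgn}U$. H\"older's inequality then gives
$\|U-\E U\|_p\le C_p\beta^{-1/2}\|\la\nabla U,(\nabla^2\cH)^{-1}\nabla U\ra^{1/2}\|_p$. Here
$\la f,\nabla^2\cH f\ra=|f|_2^2+\sum_{l<j}f_{jl}^2/x_{jl}^2$. For
$U=\la w,x\ra+\sum_{l<j}U_{j,l}(x_{jl})$, the inequalities of Cauchy--Schwarz and Minkowski
therefore show that
\begin{equation}\label{bl}
\|U-\E U\|_p^2\le\frac{C_p}\beta\Bigl(|w|_2^2+\sum_{l<j}\|x_{jl}U_{j,l}'(x_{jl})\|_p^2\Bigr).
\end{equation}
With $w=\Sigma f$ we have $\la f,x\ra=\la w,x\ra+\sum_{l<j}w_{jl}x_{jl}/z_{jl}^2$. Hence, by
Lemma \ref{gamma},
\begin{equation}\label{linear}
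\|\la f,u-\bar u\ra\|_p\le C_pK\beta^{-1/2}\la f,\Sigma f\ra^{1/2}\qquad(f\in\R^N).
\end{equation}
By Proposition \ref{locallaw} and Corollary \ref{green}(c), this gives
\begin{equation}\label{rough}
\|u_j\|_2\le KN^{-1/6}\qquad\text{for all }\beta>0.
\end{equation}

From here to the end of Section 5 we assume $\beta\ge\beta_0:=2k_0$. Constants may now depend on
$\beta_0$ and on the exponent $p$, so that $K\lesssim1$. We put $q:=1+\beta_0/4$ and denote the
dual exponent by $q'$. We also define
$$\cE_{j,l}:=\E\psi(v_{j,l})\ge0,\qquad
\Pi_m:=\sum_{l\le m<j}\frac{\Delta_m}{z_{jl}}\,\cE_{j,l}.$$
Then
\begin{equation}\label{pressure}
\la f,R\ra=\sum_{l<j}\frac{f_{jl}}{z_{jl}}\,\psi(v_{j,l}),\qquad
\la Sf,\bar u\ra=\E\la f,R\ra=\sum_mf'_m\Pi_m .
\end{equation}
A bound $\Pi_m\lesssim1/\beta$ alone would estimate $\bar u$ only up to a logarithm. We avoid
this loss by showing that local averages of $\Pi_m$ are close to $1/\beta$.

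\begin{proposition}\label{mean}
We have $|\bar u_i|\lesssim\delta_i/\beta$ for all $i$. Moreover, with
$\varepsilon=\beta^{-1/2}$,
\begin{equation}\label{apriori}
\|u_j\|_p\lesssim\varepsilon N^{-1/6},\qquad
\|v_{j,l}-1\|_p+\|1-1/v_{j,l}\|_q\lesssim\varepsilon|j-l|^{-2/3}.
\end{equation}
\end{proposition}

\begin{proof}
Let
$$A(\beta):=\max_jN^{1/6}|\bar u_j|+\max_{j\ne l}|j-l|^{2/3}\,|\bar u_{jl}/z_{jl}| .$$
By Proposition \ref{locallaw}, $A(\beta)\lesssim1$. By \eqref{linear}, Corollary
\ref{green}(c),(d), Lemma \ref{gamma}, and H\"older's inequality, \eqref{apriori} holds with
$\varepsilon:=\beta^{-1/2}+A(\beta)$. We use this $\varepsilon$ during the proof. As
$\psi(v)=(v-1)(1-1/v)$, we get $\cE_{j,l}\lesssim\varepsilon^2|j-l|^{-4/3}$. We claim that
\begin{equation}\label{equi}
\Bigl|\sum_{m=a}^{a+n-1}(\Pi_m-1/\beta)\Bigr|\lesssim\varepsilon^2n^{2/3}
\qquad(1\le a<a+n\le N).
\end{equation}

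Let $I:=\{a,\ldots,a+n\}$, and let $\cE_I$ be the sum of the $\cE_{j,l}$ over the pairs $l<j$ in
$I$. In $\sum_{m=a}^{a+n-1}\Pi_m$ these pairs have the coefficient $1$. The other pairs have
coefficients in $[0,1]$. For $j-l=h$, at most $2h$ of these coefficients are nonzero, and their
sum is $O(n)$ by \eqref{weights}. Therefore
$$\Bigl|\sum_{m=a}^{a+n-1}\Pi_m-\cE_I\Bigr|\lesssim\varepsilon^2\sum_{h\ge1}h^{-4/3}\min(h,n)
\lesssim\varepsilon^2n^{2/3}.$$
On the other hand, \eqref{Y} and \eqref{ibp} with $V_j=u_{ja}\mathbf 1_I(j)$ give
$$\frac n\beta=\cE_I+\sum_{j\in I}\E\Bigl[u_{ja}\Bigl(u_j+
\sum_{l\notin I}\frac{1-1/v_{j,l}}{z_{jl}}\Bigr)\Bigr].$$
Let $d_j\le n$ be the distance from $j\in I$ to $\mathbb Z\setminus I$. By \eqref{dist} and
\eqref{apriori},
$$\|u_{ja}\|_p\lesssim\frac{\varepsilon N^{-1/6}n^{1/3}}{(r_j+n)^{1/3}},\qquad
\sum_{l\notin I}\frac{\|1-1/v_{j,l}\|_q}{|z_{jl}|}\lesssim
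\frac{\varepsilon N^{1/6}(r_j+n)^{1/3}}{d_j^{2/3}}.$$
Hence $|n/\beta-\cE_I|\lesssim\varepsilon^2\sum_{j\in I}(N^{-1/3}+n^{1/3}d_j^{-2/3})
\lesssim\varepsilon^2n^{2/3}$. This proves \eqref{equi}.

Now take $f=g=\Sigma e_i$ in \eqref{pressure}:
$$\bar u_i=\frac1\beta\sum_mg'_m+\sum_mg'_m(\Pi_m-1/\beta).$$
We sum the last term by parts, starting at $i$ and treating $m\ge i$ and $m<i$ separately.
Corollary \ref{green}(b) and \eqref{equi} give
$$|\bar u_i|\lesssim\frac{\delta_i}\beta+\varepsilon^2\Bigl(\delta_i+
\sum_m\delta_mh_m^{-4/3}\Bigr)\lesssim\varepsilon^2\delta_i ,$$
where we used $\sum_{m:\,h_m\le h}\delta_m\lesssim h\delta_i$.

By \eqref{dist}, $\delta_j+\delta_l\lesssim|z_{jl}||j-l|^{-2/3}$. We have thus shown that
$$A(\beta)\le C_1\bigl(\beta^{-1}+A(\beta)^2\bigr)\qquad(\beta\ge\beta_0)$$
with $C_1$ depending only on $\beta_0$. For $\beta>4C_1^2$ this excludes $A(\beta)=1/(2C_1)$.
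For fixed $N$, the function $A$ is continuous and tends to $0$ as $\beta\to\infty$, by Laplace's
method. So for $\beta>4C_1^2$ we get $A(\beta)<1/(2C_1)$, and then $A(\beta)\le2C_1/\beta$. For
the remaining $\beta$ we use $A(\beta)\lesssim1$. In all cases
$\varepsilon\lesssim\beta^{-1/2}$, which completes the proof.
\end{proof}

We turn to the fluctuations of $R$, with $i$, $p_t$, $\delta$, and $T$ as in Section 2.

\begin{proposition}\label{fluct}
Let $\Xi_t:=\la p_t,R-\E R\ra$. If $p\ge2$ and $\beta\ge4p$, then
$\|\Xi_t\|_p\lesssim(\beta\delta)^{-1}T^{-3/2}$. For all $\beta\ge\beta_0$ we have
$\|\Xi_t\|_1\lesssim(\beta\delta)^{-1}T^{-1-c}$ with some $c=c(\beta_0)>0$.
\end{proposition}

\begin{proof}
Write $v=v_{j,l}$ and $n=|j-l|$, and note that $v\psi'(v)=(v-1)(1+1/v)$. For $\beta\ge4p$,
Lemma \ref{gamma} and \eqref{apriori} give $\|v\psi'(v)\|_p\lesssim\beta^{-1/2}n^{-2/3}$. By
\eqref{pressure}, \eqref{bl}, and \eqref{weights},
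$$\|\Xi_t\|_p^2\lesssim\beta^{-2}\sum_{n\ge1}n^{-4/3}|p_t'|_2^2 .$$
Corollary \ref{green}(a) yields the first claim, and hence the second for $\beta\ge8$.

Let $\beta_0\le\beta\le8$. For $0<\tau\le1/2$ put $\psi_\tau(v):=\psi(\max(v,\tau))$. Then
$|v\psi_\tau'(v)|\le2|v-1|/\tau$ and $0\le\psi(v)-\psi_\tau(v)\le v^{-1}\mathbf 1_{\{v<\tau\}}$.
By Lemma \ref{gamma} and \eqref{apriori}, $\PP(v<\tau)\le C_m\min(\tau,n^{-m})$ for every $m$.
Thus
$$\E(\psi-\psi_\tau)(v)\le\|1/v\|_q\,\PP(v<\tau)^{1/q'}\lesssim\tau^{1/(2q')}n^{-2}.$$
We treat the part of $\Xi_t$ with $\psi_\tau$ as before with $p=2$, and the rest by the triangle
inequality and \eqref{weights}. This gives
$\|\Xi_t\|_1\lesssim\tau^{-1}|p_t'|_2+\tau^{1/(2q')}|p_t'|_1$. Now choose $\tau=T^{-1/4}/2$ and
use Corollary \ref{green}(a).
\end{proof}

\section{The limit theorems for $k\ge k_0$ and their optimality}

Fix $i$ and put $\sigma:=(\sigma_{i,i}/\beta)^{1/2}$ and $W:=u_i/\sigma$. By Brownian scaling it
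suffices to prove all three theorems for $t=1$. The formula for $\sigma_{i,i}$ in Theorem
\ref{main-tv} is Corollary \ref{green}(c).

We use Stein's method in the following form \cite{CGS}. Let $W_0$ be standard normal. For every
continuous $h:\R\to[0,1]$ there is $\phi\in C^1(\R)$ with
\begin{equation}\label{stein}
\phi'(y)-y\phi(y)=h(y)-\E h(W_0),\qquad|\phi(y)|,\ |y\phi(y)|,\ |\phi'(y)|\le2 .
\end{equation}
The distance in \eqref{tv} is the supremum of $|\E[\phi'(W)-W\phi(W)]|$ over these $\phi$.

\begin{proof}[Proof of Theorem \ref{main-tv} for $\beta\ge1$]
Take $\beta_0=1$ and $V=\phi(W)g$ in \eqref{ibp}. As $\la g,Y\ra=u_i-\la g,R\ra$, we obtain
$$\sigma\,\E[W\phi(W)-\phi'(W)]=\E[\phi(W)\la g,R\ra].$$
By Propositions \ref{mean} and \ref{fluct},
$$\|\la g,R\ra\|_1\le|\bar u_i|+\int_0^\infty\|\Xi_t\|_1\,dt\lesssim\delta/\beta .$$
Since $\sigma^2\asymp\delta^2\log(1+r)/\beta$, the claim follows.
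\end{proof}

\begin{proof}[Proof of Theorem \ref{main-strong}]
We may assume $p\ge2$. For $\tau\in\R$ put
$$x(\tau):=\beta^{-1/2}e^{-\tau}X_{e^{2\tau},k},\qquad
\xi(\tau):=\beta^{-1/2}e^{-\tau}Z_{e^{2\tau}}.$$
With a common Brownian motion $\tilde B$, these processes solve
$$dx=\sqrt{2/\beta}\,d\tilde B-\nabla\cH(x)\,d\tau,\qquad
d\xi=\sqrt{2/\beta}\,d\tilde B-S\xi\,d\tau .$$
Both are stationary and reversible; for $x$ this follows from the symmetry of the transition
kernel in \cite{R}. By reversibility, for $\tau'<\tau$ the two variables
$$\pm\la f,x(\tau)-x(\tau')\ra+\int_{\tau'}^\tau\la f,\nabla\cH(x(s))\ra\,ds$$
have the same centered normal law. Taking their difference, as in \cite{LZ}, we get
\begin{equation}\label{lz}
\|\la f,x(\tau)-x(\tau')\ra\|_p\le C_p\,|f|_2\,\sqrt{|\tau-\tau'|/\beta},
\end{equation}
and the same holds for $\xi$.

Let $w:=x-z-\bar u-\xi$. By Proposition \ref{mean} it suffices to show
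$\|w_i(0)\|_p\lesssim\delta/\beta$. By \eqref{Y}, $w$ is absolutely continuous with
$\dot w=-Sw+R(x)-\E R$. With $t_n:=(2^n-1)\delta^2$ we thus have
$$J_n:=\la p_{t_n},w(-t_n)\ra-\la p_{t_{n+1}},w(-t_{n+1})\ra
=\int_{t_n}^{t_{n+1}}\la p_t,R(x(-t))-\E R\ra\,dt .$$
The integrand has the law of $\Xi_t$. Since $|p_t|_2\le e^{-t}$, we have
$w_i(0)=\sum_{n\ge0}J_n$ in $L^p$. For $\beta\ge4p$, Proposition \ref{fluct} gives
$\|J_n\|_p\lesssim2^{-n/2}\delta/\beta$, and we are done.

Let $\beta_0\le\beta\le4p$. Proposition \ref{fluct} gives $\|J_n\|_1\lesssim2^{-cn}\delta$. By
interpolation it remains to show $\|J_n\|_{2p}\lesssim\delta$. With $f:=p_{t_n}-p_{t_{n+1}}$,
$$J_n=\la f,w(-t_n)\ra+\la p_{t_{n+1}},w(-t_n)-w(-t_{n+1})\ra .$$
By the spectral decomposition, both $\la f,\Sigma f\ra$ and $(t_{n+1}-t_n)|p_{t_{n+1}}|_2^2$ are
at most $(t_{n+1}-t_n)\,p_{2t_n}(i)$. This is $O(\delta^2)$ by Corollary \ref{green}(a). Now
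apply \eqref{linear}, \eqref{lz}, and their Gaussian counterparts for $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-lower}]
We first show $\Pi_m\gtrsim1/\beta$. Let $v=v_{m+1,m}$. By \eqref{ibp},
$\Delta_m\E[(v-1)Y_{m+1}]=1/\beta$. By \eqref{Y}, \eqref{apriori}, and \eqref{dist},
$\|Y_{m+1}\|_q\lesssim\beta^{-1/2}/\delta_m$. Hence $\|v-1\|_{q'}\gtrsim\beta^{-1/2}$. As
$\|v-1\|_{2q'}\lesssim\beta^{-1/2}$, interpolation gives $\|v-1\|_1\gtrsim\beta^{-1/2}$. So
$$\Pi_m\ge\E\psi(v)\ge\|v-1\|_1^2/\E v\gtrsim1/\beta .$$

Next, $(Sf)_{m+1}-(Sf)_m$ is a linear combination of the increments $f_{a+1}-f_a$. For $a<m$ the
coefficient is $\sum_{l\le a}((z_{m+1}-z_l)^{-2}-(z_m-z_l)^{-2})<0$, and by symmetry it is
negative for $a>m$ as well. Hence $e^{-tS}$ and $\Sigma$ preserve the cone of nondecreasing
vectors. Let $I:=\{N-n+1,\ldots,N\}$ and $f:=\Sigma\mathbf 1_I$. Then $f'\ge0$, and
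\eqref{pressure} gives
\begin{equation}\label{low1}
\sum_{i\in I}\bar u_i\gtrsim|f'|_1/\beta .
\end{equation}

To estimate $|f'|_1$, put $\lambda:=N^{-1/6}n^{2/3}$ and $\chi_j:=(z_j-z_{N-n})_+\lesssim\lambda$,
and let $\tilde\chi$ be $\chi$ minus its average. The entries of $S\tilde\chi$ add up to $0$, so
that
$$n\lambda\lesssim\la\mathbf 1_I,\tilde\chi\ra=\la f,S\tilde\chi\ra
=\sum_mf'_m\Bigl(\Delta_m\sum_{j>m}\tilde\chi_j
+\sum_{l\le m<j}\frac{\Delta_m\chi_{jl}}{z_{jl}^2}\Bigr).$$
We check that the bracket is $O(n)$. As $\Delta_m\min(n,r_m)\lesssim\lambda$, its first term is
$O(\lambda^2)$, and $\lambda^2\le n$. The pairs with $j-l\le n$ give $O(n)$, by \eqref{weights}
and $0\le\chi_{jl}\le z_{jl}$. For $j-l=h>n$, at most $\min(n,r_m)$ pairs contribute, and they
have $j\in I$ and $z_{jl}\asymp N^{-1/6}h^{2/3}$. Together they give
$O(\lambda^2N^{1/3}\sum_{h>n}h^{-4/3})=O(n)$.

Thus $|f'|_1\gtrsim\lambda$, and \eqref{low1} yields
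$\sum_{i\in I}\bar u_i\gtrsim\lambda/\beta$. On the other hand $\bar u_i\lesssim\delta_i/\beta$,
and any $n'$ of the numbers $\delta_i$ have sum $O(N^{-1/6}n'^{2/3})$. Hence
$\bar u_i\ge c\delta_i/\beta$ for at least $cn$ indices $i\in I$. This is the first claim.

For such $i$ let $W_0:=\xi_i(0)/\sigma$ and $\epsilon:=(\beta\log(1+r_i))^{-1/2}\lesssim1$. Then
$\E(W-W_0)\gtrsim\epsilon$, and $\|W-W_0\|_2\lesssim\epsilon$ by Theorem \ref{main-strong}. If
we replace $W$ and $W_0$ by their projections onto $[-L,L]$, then $\E(W-W_0)$ changes by at most
$$\|W-W_0\|_2\,\PP(\max(|W|,|W_0|)>L)^{1/2}\lesssim\epsilon/L .$$
For a large constant $L$, the new expectation is still at least $c\epsilon$. It is at most $2L$
times the Kolmogorov distance, which proves the second claim.
\end{proof}

\section{The limit theorem for small $k$}

In this section we prove Theorem \ref{main-tv} for $\beta\le1$. Thus $\theta=1/\beta$, and all
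constants are absolute again. To avoid the singularity of $R$, we integrate by parts along
vector fields which move with the particle $x_i$.

We keep $r,\delta,\sigma,W$ from Section 5 and use the notation of Section 3 for the random
configuration $y=x$. We may assume $\log r\ge C_0\theta$ with a large constant $C_0$, as
\eqref{tv} is trivial otherwise. Then \eqref{rough} gives $\|u_i\|_2\le r^{1/12}N^{-1/6}$. Let
$$J:=\{E:|E-z_i|\le2r^{2/3}\delta\}.$$
Choose a smooth $\chi:\R\to[0,1]$ with support in $J$, equal to $1$ on the middle half of $J$,
and with $|\chi'|\lesssim1/(r^{2/3}\delta)$. Then $\PP(\chi(x_i)\ne1)\le r^{-1/2}$. Put
$\omega_0:=\omega(z_i)$. By Lemma \ref{zeros}, for $E\in J$ we have
$\sqrt{2N-E^2}=\omega_0(1+O(r^{-1/3}))$ and
$$\im b(E+\ii\eta)\asymp|b(E+\ii\eta)|\asymp
b_\eta:=\bigl((r\delta+\eta)(\sqrt N+\eta)\bigr)^{1/2}\ge\max(1/\delta,\eta).$$
Moreover, on the event $\Omega:=\{x_i\in J\}$,
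\begin{equation}\label{count}
\pi\cD(x_i)=\pi(F(x_i)-i)=\omega_0\sigma W\,(1+O(r^{-1/3}))+O(1).
\end{equation}

For $\im w>0$ let $\zeta:=x_i+w$, $V_j:=1/(\zeta-x_j)$, and
$\Lambda:=\la V,Y\ra-\theta\dv V$, with the bilinear pairing. The component $V_i=1/w$ is
constant. A direct computation and \eqref{ibp} give
\begin{equation}\label{loop}
\Lambda=-\frac{P(\zeta)}2+\Bigl(\theta-\frac12\Bigr)s'(\zeta)+\frac\theta{w^2},\qquad
\E[\Lambda\,G(x_i)]=\frac\theta w\,\E G'(x_i)
\end{equation}
for compactly supported $G\in C^1(\R)$.

\begin{lemma}\label{tagged}
For $\eta\ge\eta_0:=\theta\delta$,
$$\|\mathbf 1_\Omega\,\tilde s(x_i+\ii\eta)\|_2\lesssim\theta/\eta,\qquad
\|\mathbf 1_\Omega\,\tilde s'(x_i+\ii\eta)\|_2\lesssim\theta/\eta^2 .$$
\end{lemma}

\begin{proof}
Let $|w-\ii\eta|\le\eta/2$ and $Q:=\sum_j|V_j|^2=|\im s(\zeta)|/\im w$. We apply \eqref{ibp}
first to $\bar\Lambda V$ and then to $\sum_jV_j\partial_j\bar V$. This gives
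$$\E|\Lambda|^2=\theta\,\E\la\bar V,\nabla^2\cH\,V\ra
+\theta^2\,\E\sum_{j,l}\partial_jV_l\,\partial_l\bar V_j .$$
As $V_{jl}/x_{jl}=V_jV_l$, we have $\la\bar V,\nabla^2\cH\,V\ra\le Q+Q^2$. Since $V_i$ is
constant and $V_j$ depends only on $x_i$ and $x_j$, the last sum is
$\sum_{j\ne i}|V_j|^4\le Q^2$. Also $|s'|\le Q$ and $|w|^{-2}\le Q$. So \eqref{loop} gives
$\|P\|_2\lesssim\theta(1+\|Q\|_2)$.

By \eqref{semi} and $\|u_i\|_2\le r\delta$ we have $\|\im s_0(\zeta)\|_2\lesssim b_\eta$. Thus
\eqref{stab} shows that $\|P\|_2\lesssim(\theta/\eta)(b_\eta+\|P\|_2^{1/2})$. As
$\theta/\eta\le b_\eta$, it follows that $\|P\|_2\lesssim\theta b_\eta/\eta$. On $\Omega$,
Harnack's inequality gives $\im b(\zeta)\gtrsim b_\eta$. Hence
$\|\mathbf 1_\Omega\,\tilde s(x_i+w)\|_2\lesssim\theta/\eta$ by \eqref{stab}. The second bound
follows from Cauchy's formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-tv} for $\beta\le1$]
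Let $\phi$ be as in \eqref{stein}, and put $G(E):=\chi(E)\phi((E-z_i)/\sigma)$. By
\eqref{pleijel} and Lemma \ref{tagged},
$$\E[\pi\cD(x_i)G(x_i)]=-\re\int_{\eta_0}^\infty\E[\tilde s(x_i+\ii\eta)G(x_i)]\,d\eta
+O(\theta).$$
Fubini's theorem applies here, because $|\tilde s|\le\eta^{-2}\sum_j(|x_j|+\sqrt{2N})$. For
$w=\ii\eta$, the first equation in \eqref{loop} reads
$$\tilde s=\frac\Lambda b-\Bigl(\theta-\frac12\Bigr)\frac{s_0'}b
+\frac1b\Bigl(\frac{\tilde s^2}2-\Bigl(\theta-\frac12\Bigr)\tilde s'
+\frac\theta{\eta^2}\Bigr).$$
By Lemma \ref{tagged}, the last term has $L^1$-norm $O(\theta^2\delta/\eta^2)$ on $\Omega$, so it
contributes $O(\theta)$. The function $s_0'/b$ is the derivative of $\log(\zeta+b)-\log b$,
whose imaginary part is bounded. So the middle term also contributes $O(\theta)$. To the first
term we apply the second equation in \eqref{loop}. We arrive at
\begin{equation}\label{steinsmall}
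\E[\pi\cD(x_i)G(x_i)]=\theta\,\E(G\Psi)'(x_i)+O(\theta),\qquad
\Psi(E):=\re\int_{\eta_0}^\infty\frac{\ii\,d\eta}{\eta\,b(E+\ii\eta)} .
\end{equation}

Let $E\in J$. Then $b(E+\ii0)=\ii\sqrt{2N-E^2}$ and
$|(1/b)'(E+\ii\eta)|\lesssim\delta/(r\delta+\eta)$. Splitting the integral at $\eta=r\delta$, we
obtain $|\Psi'(E)|\lesssim1$ and
$$\theta\Psi(E)=\theta\,\frac{\log(r/\theta)+O(1)}{\sqrt{2N-E^2}}
=\omega_0\sigma^2\Bigl(1+O\Bigl(\frac\theta{\log r}\Bigr)\Bigr),$$
where we used Corollary \ref{green}(c). We insert this and \eqref{count} into
\eqref{steinsmall} and divide by $\omega_0\sigma\asymp\sqrt{\theta\log r}$. The result is
$$\bigl|\E[\chi(x_i)(W\phi(W)-\phi'(W))]\bigr|\lesssim r^{-1/3}+\frac\theta{\log r}
+\frac{\sigma}{r^{2/3}\delta}+\sqrt{\frac\theta{\log r}}\lesssim\sqrt{\frac\theta{\log r}} .$$
Removing the factor $\chi(x_i)$ costs at most $r^{-1/2}$. This completes the proof.
\end{proof}

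\section{Limit results at the soft edge}

For $r\le N$ and $\tau\in\R$ let $t=\exp(2\tau N^{-1/3})$ and
$$\mathcal X_r^{N,k}(\tau):=N^{1/6}\Bigl(\frac{X_{t,k,N-r+1}}{\sqrt t}
-\sqrt{2k}\,z_{N-r+1}\Bigr),\qquad
\mathcal Z_r^N(\tau):=N^{1/6}\,\frac{Z_{t,N-r+1}}{\sqrt t}.$$
For $r>N$ we set both equal to $0$. Let $(\mathcal G_r(\tau))_{r\ge1,\,\tau\in\R}$ be the
centered Gaussian process with
$$\E\,\mathcal G_r(\tau)\mathcal G_m(\tau')=\int_0^\infty
\frac{\mathsf{Ai}(y+a_r)\mathsf{Ai}(y+a_m)}{\mathsf{Ai}'(a_r)\mathsf{Ai}'(a_m)}\,
e^{-|\tau-\tau'|y}\,\frac{dy}y .$$
Thus $\sqrt2\,\mathcal G$ is the Airy$_\infty$ line ensemble. We use two known limits.

First, $\mathcal Z^N\to\mathcal G$ in finite-dimensional distributions. This is Theorem 1.2 of
\cite{GK}, since $\mathcal Z^N$ is the limit of $\mathcal X^{N,k}$ for $k\to\infty$. The time
change there is $t=1+2\tau N^{-1/3}$, which makes no difference by \eqref{lz}.

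Second, for fixed $\beta=2k>0$ and $N\to\infty$, the processes
$\sqrt2\,N^{1/6}(x_{N-r+1}(N^{-1/3}\tau)-\sqrt{2N})$ converge jointly in distribution; see
\cite{La} for $\beta\ge1$ and \cite{GXZ,HZ} for all $\beta>0$. The limit
$\mathcal A^\beta_r(\tau)$ is the Airy$_\beta$ line ensemble, and we use this limit to fix its
normalization. As $\sqrt2\,N^{1/6}(z_{N-r+1}-\sqrt{2N})\to a_r$, this means that
\begin{equation}\label{airybeta}
\mathcal X^{N,k}\longrightarrow\bigl(\sqrt{\beta/2}\,(\mathcal A_r^\beta-a_r)\bigr)_{r\ge1}
\qquad(N\to\infty).
\end{equation}

\begin{theorem}\label{main-edge}
Equip $C(\R)^{\mathbb N}$ with the topology of locally uniform convergence in each coordinate.
\begin{enumerate}
\item[(1)] If $N\to\infty$ and $k\to\infty$ in an arbitrary way, then
$\mathcal X^{N,k}\to\mathcal G$ in distribution on $C(\R)^{\mathbb N}$.
\item[(2)] For $\beta\to\infty$, $(\sqrt{\beta/2}\,(\mathcal A_r^\beta-a_r))_{r\ge1}\to\mathcal G$
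in distribution on $C(\R)^{\mathbb N}$. For $\beta\ge\beta_0>0$ there is a coupling such that, for
all $r$, $\tau$, and $1\le p<\infty$,
$$\bigl\|\mathcal A_r^\beta(\tau)-a_r-\sqrt{2/\beta}\;\mathcal G_r(\tau)\bigr\|_p
\le C(\beta_0,p)\,\beta^{-1}r^{-1/3}.$$
\item[(3)] We have $\sigma_{max,r}^2=(\log r+O(1))/(2|a_r|)$. For all $\beta>0$ and $r\ge1$,
with an absolute constant $C$,
$$d_{TV}\Bigl(\sqrt{\beta/2}\,\bigl(\mathcal A_r^\beta(0)-a_r\bigr),\
\mathcal N(0,\sigma_{max,r}^2)\Bigr)\le\frac C{\sqrt{\beta\log(1+r)}} .$$
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{main-strong},
$\|\mathcal X_r^{N,k}(\tau)-\mathcal Z_r^N(\tau)\|_p\le C(k_0,p)\,k^{-1/2}r^{-1/3}$ for $N\ge2r$
and $k\ge k_0$. This gives the convergence of the finite-dimensional distributions in (1). By
\eqref{lz}, the increments of $\mathcal X_r^{N,k}$ and $\mathcal Z_r^N$ have $L^p$-norm at most
$C_p|\tau-\tau'|^{1/2}$, uniformly in $N$ and $k$. Kolmogorov's criterion gives tightness, and
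(1) follows.

For fixed $k$, the pairs $(\mathcal X^{N,k},\mathcal Z^N)$ are tight for the same reason. By
\eqref{airybeta} and Fatou's lemma, any limit point is a coupling as in (2). The bound on the
increments passes to the limit as well, and this yields the convergence in (2).

The formula in (3) follows from \eqref{ahv}, Corollary \ref{green}(c), and
$N^{-1/3}\omega(z_{N-r+1})^2\to2|a_r|$. The last bound follows from Theorem \ref{main-tv},
\eqref{ahv}, and \eqref{airybeta}, as $d_{TV}$ is lower semicontinuous under weak convergence.
\end{proof}

\begin{remark}
Theorem \ref{main-lower} gives lower bounds for a positive proportion of the ranks on each
scale, not for every rank. The shift of the mean on which it rests vanishes for the middle
particle when $N$ is odd. We make no claim about the constants in Theorems \ref{main-strong} and
\ref{main-lower} as $k_0\to0$. The joint limit for the corners process of \cite{GK} and the
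Laguerre case of \cite{AHV} are not treated here.
\end{remark}

\end{document}
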